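\documentclass[10pt]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BT}{\mathrm{BT}_{\underline{G},R}}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\uG}{\underline{G}}
\newcommand{\uP}{\underline{P}}
\newcommand{\us}{\underline{s}}
\newcommand{\ut}{\underline{t}}

\begin{document}

\begin{abstract}
Daniels attached to a nilpotent $(G,\mu)$-display of Hodge type over a $p$-nilpotent ring $R$ a formal $p$-divisible group with crystalline Tate tensors, and obtained an equivalence of categories if $R/pR$ has a $p$-basis \'etale locally. We prove that over every $R$ his functor is an equivalence onto the groups whose tensors are fixed by a divided Frobenius. The group $G$ need only be smooth. Trivial cases aside, all Tate tensor structures arise from displays if and only if the completed divided power envelope of $R$ has no $p$-torsion. This holds whenever $R/pR$ is quasisyntomic, and it fails for some normal surfaces. We deduce a description by $p$-divisible groups of all Noetherian points of the Rapoport-Zink spaces of B\"ultel and Pappas.
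\end{abstract}

\title{$G$-displays and crystalline Tate tensors over arbitrary base rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime and let $k_0$ be a finite field of characteristic $p$. By a theorem of Zink and Lau \cite{Zink,Lau08}, formal $p$-divisible groups over any $p$-nilpotent ring are classified by nilpotent displays. Both kinds of objects can be given a $G$-structure of Hodge type. For $p$-divisible groups this is done with tensors on the Dieudonn\'e crystal, as in the work of Kim \cite{Kim} and of Howard and Pappas \cite{HP}. For displays it is done with the $(G,\mu)$-displays of B\"ultel and Pappas \cite{BP}. In this paper we compare the two notions over an arbitrary base ring.

We fix a datum $\uG=(G,\mu,\Lambda,\us)$ of the following kind. The $\zz_p$-module $\Lambda$ is finite free, and $\us=(s_1,\dots,s_r)$ is a family of tensors $s_i\in\Lambda(i):=\Lambda^{\otimes m_i}\otimes(\Lambda^\vee)^{\otimes n_i}$. The stabilizer $G\subset\GL(\Lambda)$ of $\us$ is assumed to be smooth over $\zz_p$, and $\mu$ is a cocharacter of $G_{W(k_0)}$ whose weights on $\Lambda$ lie in $\{0,1\}$. If $G$ is reductive, this is a local Hodge embedding datum in the sense of Daniels \cite{Dan}. An $(\us,\mu)$-structure on a $p$-divisible group $X$ is a family $\ut$ of tensors of its covariant Dieudonn\'e crystal, subject to two requirements. Locally the tensors and the Hodge filtration must look like $\us$ and the filtration given by $\mu$, and the tensors must be Frobenius invariant after $p$ is inverted (Definition \ref{def-structure}).

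For reductive $G$ and a $p$-nilpotent $W(k_0)$-algebra $R$, Daniels constructs a functor of groupoids
\[
\BT:\left(\begin{array}{c}\text{nilpotent $(G,\mu)$-displays}\\ \text{over $R$}\end{array}\right)\to
\left(\begin{array}{c}\text{formal $p$-divisible groups over $R$}\\ \text{with $(\us,\mu)$-structure}\end{array}\right).
\]
His main theorem \cite[Thm.~5.17]{Dan} says that it is an equivalence if $R/pR$ has a $p$-basis \'etale locally. A Noetherian ring with that property is regular, so the theorem leaves out even the dual numbers. One would like to have no hypothesis on $R$, as in the theorem of Zink and Lau.

This is possible once Frobenius invariance is imposed integrally. In \S\ref{sub-divided} we attach to $(X,\ut)$ a second family of tensors $\Phi(\ut)$ on the same crystal, the \emph{divided Frobenius} of $\ut$. After $p$ is inverted it becomes the image of $\ut$ under Frobenius. We call $\ut$ \emph{strict} if $\Phi(\ut)=\ut$.

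\begin{introthm}\label{thm-1}
For every datum $\uG$ as above and every $p$-nilpotent $W(k_0)$-algebra $R$, the functor $\BT$ is defined and fully faithful, and it induces an equivalence
\[
\left(\begin{array}{c}\textup{nilpotent $(G,\mu)$-displays}\\ \textup{over $R$}\end{array}\right)\xrightarrow{\ \sim\ }
\left(\begin{array}{c}\textup{formal $p$-divisible groups over $R$}\\ \textup{with strict $(\us,\mu)$-structure}\end{array}\right).
\]
\end{introthm}

Next we determine the rings over which the word ``strict'' can be omitted. Write $R$ as a quotient of a polynomial algebra over $W(k_0)$, and let $D$ be the $p$-completed PD envelope of this quotient, relative to the divided powers on $p$. Following Lau \cite[Def.~4.3]{LauDD}, we call $R$ \emph{PD torsion free} if $D$ has no $p$-torsion. This depends only on $R/pR$. We call $\uG$ \emph{nondegenerate} if $G\ne\GL(\Lambda)$ and some element of $G(W(k_0))$ defines a nilpotent display. An example is the Siegel datum for $\mathrm{GSp}_{2g}$ with $g\ge2$.

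\begin{introthm}\label{thm-2}
Let $R$ be a $p$-nilpotent $W(k_0)$-algebra. If $R$ is PD torsion free, then $\BT$ is an equivalence. If $\uG$ is nondegenerate, the converse holds as well.
\end{introthm}

For reductive $G$ the degenerate data are trivial cases: either $G=\GL(\Lambda)$, or both groupoids are empty over every nonzero ring (Lemma \ref{lem-degenerate}). Thus Theorem \ref{thm-2} decides, for each datum considered in \cite{Dan} and each ring, whether the conclusion of the main theorem of \cite{Dan} holds. The criterion can be made explicit.

\begin{introcor}\label{cor-3}
Let $R$ be a $p$-nilpotent $W(k_0)$-algebra.
\begin{enumerate}[\upshape(i)]
\item If $R/pR$ is quasisyntomic, for instance a Noetherian local complete intersection, then $\BT$ is an equivalence.
\item If $\uG$ is nondegenerate and $R/pR$ is excellent, then $\BT$ is an equivalence if and only if $R/pR$ is a local complete intersection.
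\end{enumerate}
\end{introcor}

For example, the equivalence holds over $\mathcal O_K/p^n$ for any finite extension $K$ of $W(k_0)[1/p]$. For nondegenerate $\uG$ it fails over $k_0[x,y]/(x,y)^2$ and over the normal domain $k_0[x^3,x^2y,xy^2,y^3]$. Excellence enters only when we translate the criterion of Theorem \ref{thm-2} into the complete intersection property. We do not know whether it is needed for that translation.

Let us indicate the ideas of the proofs. The argument of \cite{Dan} evaluates the tensors on $W(R)$ and uses the $p$-basis to pass to a perfect ring. We instead evaluate them on $W(B)$ for every PD-thickening $B\to A$. Since $W(B)\to A$ is itself a PD-thickening, Cartier's homomorphism $W(B)\to W(W(B))$ converts the equation $\Phi(\ut)=\ut$ into the statement that all structure matrices lie in $G$. This gives Theorem \ref{thm-1}. The difference $\Phi(\ut)-\ut$ is always torsion, which gives the first half of Theorem \ref{thm-2}. For the converse, we differentiate a torsion element of $D$ until it becomes horizontal, and use it to perturb a strict structure in a direction transverse to $G$. The perturbation changes $\ut$ but does not change $\Phi(\ut)$.

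Our application concerns Rapoport-Zink spaces. Assume that $G$ is reductive, and fix a nilpotent $(G,\mu)$-display over $k=\overline{\FF}_p$. It determines the formal scheme $\mathcal M$ of \cite{BP}, and also a functor $\RZ^{p\text{-div}}$ which classifies $p$-divisible groups with $(\us,\mu)$-structure and a quasi-isogeny (see \S\ref{sub-rz}). By \cite[Thm.~5.23]{Dan} the two agree on formally smooth test objects. Howard and Pappas point out that their moduli description does not cover general test rings \cite[\S1.1]{HP}.

\begin{introcor}\label{cor-4}
For every Noetherian $p$-nilpotent $W(k)$-algebra $R$, the set $\mathcal M(R)$ is naturally identified with the set of $(X,\ut,\iota)\in\RZ^{p\textup{-div}}(R)$ for which $\ut$ is strict. If $G\ne\GL(\Lambda)$, the functor $\RZ^{p\textup{-div}}$ is not represented by a formal scheme, even on Artinian rings.
\end{introcor}

Apart from \cite{Dan}, the closest work is Lau's theory of divided Dieudonn\'e crystals \cite{LauDD}. It is the source of the principle that a divided Frobenius compensates for torsion in PD envelopes. The harm done by such torsion to Dieudonn\'e theory over $k[x,y]/(x,y)^2$ goes back to Berthelot and Ogus \cite{BO83}. The requirement that a linearized divided Frobenius preserve tensors appears, for displays, in the work of Kisin and Pappas \cite[\S3]{KP}; see also \cite{Hoff}. More recently, $p$-divisible groups have been classified over quasisyntomic and over general bases by prismatic objects and by sheared displays \cite{ALB,GM,HL}, and Ito has described prismatic $G$-displays of Hodge type by tensors \cite{Ito}. To our knowledge these works do not address the essential image of $\BT$.

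The paper is arranged as follows. In \S\ref{sec-prelim} we recall what we need about windows and their crystals. In \S\ref{sec-strict} we define $\Phi$ and prove Theorem \ref{thm-1}. Theorem \ref{thm-2} and the two corollaries are proved in \S\ref{sec-torsion}. Appendix \ref{app} contains the commutative algebra used in Corollary \ref{cor-3}(ii).

\subsection{Notation}
\begin{itemize}[leftmargin=*]
\item We put $W_0=W(k_0)$. Outside the appendix, $R$ is a $p$-nilpotent $W_0$-algebra. The prime $p=2$ is allowed.
\item The Frobenius of a ring of Witt vectors is $f$, and that of an $\FF_p$-algebra is $\phi$. A bar denotes reduction along $w_0:W(B)\to B$.
\item The weight decomposition for $\mu$ is $\Lambda_{W_0}=\Lambda^0\oplus\Lambda^1$. We put $\varpi=f(\mu(p))$ and $\varpi'=p\varpi^{-1}$. Both are endomorphisms of $\Lambda_{W_0}$.
\item The stabilizer of $\Lambda^1$ in $G_{W_0}$ is $P_\mu$. It is smooth over $W_0$ by \cite[Prop.~2.1.8]{CGP}.
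\item For a finite locally free module or crystal $N$ we put $N(i)=N^{\otimes m_i}\otimes(N^\vee)^{\otimes n_i}$. Isomorphisms act on tensors without change of notation. The group of global sections of a crystal $\mathbb E$ is $H^0(\mathbb E)$.
\item Numbered references to \cite{Dan} and \cite{LauDD} are to the arXiv versions.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

\subsection{Witt frames}\label{sub-frames}
We collect some properties of relative Witt frames from \cite[\S\S1.4, 2.3]{Zink} and \cite[\S2.3]{Lau13}, and we check that their divided Frobenius preserves $G$.

A \emph{thickening} $B/A$ is a surjection from a $p$-adically complete $W_0$-algebra $B$ onto a $p$-nilpotent one $A$, whose kernel $J$ has divided powers compatible with those on $p$. It is a thickening \emph{over $R$} if $A$ is an $R$-algebra. Put $I_{B/A}=\ker(W(B)\to A)$. There is a functorial $f$-linear map $\dot f:I_{B/A}\to W(B)$ with $p\dot f=f$ and $\dot f(W(J))\subset W(J)$. Zink's logarithm identifies the group $W(J)$ with a product of copies of $J$. Hence $p^mJ=0$ implies $p^mW(J)=0$.

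The surjection $W(B)\to A$ is again a thickening. Both $w_0$ and Cartier's homomorphism $\Delta:W(B)\to W(W(B))$ are morphisms of thickenings of $A$, and
\begin{equation}\label{eq-Delta}
w_0\Delta=W(w_0)\Delta=\mathrm{id},\quad W(\Delta)\Delta=\Delta\Delta,\quad W(f)\Delta=f\Delta=\Delta f,\quad \dot f\Delta=\Delta\dot f.
\end{equation}
Compatibilities with $\dot f$ and with divided powers are clear when $B$ has no $p$-torsion. They follow in general because, after $A$ is replaced by $A/pA$, every thickening is a quotient of a $p$-completed PD polynomial algebra over a polynomial ring.

Let $G_\mu(B/A)$ be the preimage of $P_\mu(A)$ in $G(W(B))$, and define $\GL_\mu(B/A)$ in the same way using $\GL(\Lambda)$. An element $g$ of the latter group has weight components $g_{-1},g_0,g_1$, and the entries of $g_{-1}$ lie in $I_{B/A}$. Setting
\[
\sigma(g)=\dot f(g_{-1})+f(g_0)+pf(g_1)
\]
defines a homomorphism $\sigma:\GL_\mu(B/A)\to\GL(\Lambda_{W(B)})$. The maps
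\begin{equation}\label{eq-onto}
G(W(B))\to G(W(A))\quad\text{and}\quad G_\mu(B/A)\to G_\mu(A/A)
\end{equation}
are surjective. Indeed, $G$ is smooth, $W(B)=\varprojlim W(B/p^n)$, and for large $n$ the kernel of $W(B/p^n)\to W(A)$ is a nil ideal.

For reductive $G$ the next lemma is \cite[Prop.~3.1.2]{BP} when $B=A$; compare also \cite[\S6]{Lau21}.

\begin{lemma}\label{lem-sigma}
We have $\sigma(G_\mu(B/A))\subset G(W(B))$.
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the coordinate ring of $G_{W_0}$, let $u\in G(\mathcal O)$ be the universal point, and let $\mathcal I$ be the ideal of $P_\mu$. Put $\mathcal O'=\mathrm{Sym}_{\mathcal O}(\mathcal I)/(p\langle x\rangle-x: x\in\mathcal I)$, where $\langle x\rangle$ is $x$ placed in degree one. This ring has no $p$-torsion. To see this, localize at a point of characteristic $p$. If $\mathcal I$ becomes the unit ideal, then $\mathcal O'=\mathcal O[1/p]$. Otherwise $\mathcal I=(x_1,\dots,x_c)$ with $p,x_1,\dots,x_c$ a regular sequence, by smoothness of $G$ and $P_\mu$. The torsion free ring $\mathcal O[y_1,\dots,y_c]/(py_j-x_j)$ then maps onto $\mathcal O'$, and the map is bijective after inverting $p$.

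The matrix $\mu(p)u\mu(p)^{-1}=p^{-1}u_{-1}+u_0+pu_1$ has entries in $\mathcal O'$, has determinant $\det u$, and fixes $\us$. So it lies in $G(\mathcal O')$. View $g\in G_\mu(B/A)$ as a homomorphism $\mathcal O\to W(B)$. Then $f\circ g$ extends to $\mathcal O'$ by $\langle x\rangle\mapsto\dot f(g(x))$, and the extension takes this matrix to $\sigma(g)$.
\end{proof}

\subsection{Windows and $G$-displays}
We describe $(G,\mu)$-displays in terms of bases, and we prove the unique lifting lemma for smooth $G$.

By a window over $B/A$ we mean a window $\uP=(P,\mathrm{Fil}\,P,F_0,F_1)$ over the frame $(W(B),I_{B/A},f,\dot f)$, as in \cite[\S2.1]{Dan}. A display over $R$ is a window over $R/R$. A matrix $U\in\GL(\Lambda_{W(B)})$ defines a window $\uP_U$ with
\[
P=\Lambda_{W(B)},\qquad \mathrm{Fil}\,P=I_{B/A}\Lambda^0\oplus\Lambda^1_{W(B)},\qquad F_1(x_0+x_1)=U(\dot f(x_0)+f(x_1)).
\]
Its operators $F_0^\sharp:f^*P\to P$ and $V^\sharp:P\to f^*P$ have the matrices
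\begin{equation}\label{eq-FV}
F_0^\sharp=U\varpi,\qquad V^\sharp=\varpi'U^{-1}.
\end{equation}
It is \emph{nilpotent} if $f^{n-1}(V^\sharp)\cdots f(V^\sharp)V^\sharp$ has entries in $I_{B/A}+pW(B)$ for some $n$.

A \emph{basis} of a window $\uP$ is an isomorphism $\beta:\Lambda_{W(B)}\to P$ which takes $\Lambda^1_A$ to the Hodge filtration $\mathrm{Fil}\,P/I_{B/A}P$. It is an isomorphism of windows $\uP_{U_\beta}\to\uP$ for a unique matrix $U_\beta$. The other bases are the $\beta g$ with $g\in\GL_\mu(B/A)$, and
\begin{equation}\label{eq-change}
U_{\beta g}=g^{-1}U_\beta\,\sigma(g).
\end{equation}

\begin{Def}\label{def-display}
A \emph{$(G,\mu)$-display} over $R$ is a pair $(\uP,Q)$. Here $\uP$ is a display over $R$, and $Q$ is a subsheaf of the \'etale sheaf of bases of $\uP$ which is a torsor under $R'\mapsto G_\mu(R'/R')$, such that $U_\beta\in G(W(R'))$ for all $\beta\in Q(R')$. It is \emph{nilpotent} if $\uP$ is. Morphisms are isomorphisms of displays which preserve $Q$.
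\end{Def}

By descent for displays \cite[Thm.~37]{Zink}, these pairs form the \'etale quotient stack of $G(W(-))$ by the action \eqref{eq-change}. For reductive $G$ this is the definition of \cite{BP}, up to the sign of $\mu$. It is equivalent to the Tannakian definition by \cite[Thm.~3.7 and proof of Lem.~5.11]{Dan}.

The next lemma is a form of the unique lifting results of \cite[Thm.~3.5.4]{BP} and \cite[\S7]{Lau21}. Its proof adapts Zink's argument for $\GL(\Lambda)$.

\begin{lemma}\label{lem-rigid}
Let $\beta$ and $\beta g$ be two bases of a nilpotent window over $B/A$ which agree over $W(A)$. If $U_\beta$ and $U_{\beta g}$ lie in $G(W(B))$, then so does $g$.
\end{lemma}
\begin{proof}
We may assume that $p^mB=0$. Put $U=U_\beta$ and $U'=U_{\beta g}$. Let $\mathcal K$ be the group of matrices congruent to $1$ modulo $W(J)$. The map $T(h)=U\sigma(h)U'^{-1}$ sends $\mathcal K$ to itself and fixes $g$. Put $\mathsf F=U\varpi$ and $\mathsf V=\varpi'U'^{-1}$. For $h,h'\in\mathcal K$, comparison of weight components gives $T(h)-T(h')=\mathsf F\,\dot f(h-h')\,\mathsf V$. Therefore
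\[
g-T^n(1)=\mathsf Ff(\mathsf F)\cdots f^{n-1}(\mathsf F)\cdot\dot f^{\,n}(g-1)\cdot\mathsf V_n,\qquad \mathsf V_n=f^{n-1}(\mathsf V)\cdots f(\mathsf V)\mathsf V.
\]
By nilpotence, $f(\mathsf V_n)$ is divisible by $p$ for some $n$. Then $\mathsf V_{mn+1}$ is divisible by $p^m$. As $p^mW(J)=0$, we get $g=T^{mn+1}(1)$, which lies in $G(W(B))$ by Lemma \ref{lem-sigma}.
\end{proof}

\subsection{The crystal of a nilpotent display}\label{sub-crystal}
We recall how the Dieudonn\'e crystal is computed from windows, and we record the effect of its transition maps on bases. We use two results.
\begin{enumerate}[(a)]
\item A nilpotent display $\uP$ over $R$ has a lift $\uP_{B/A}$ to each thickening over $R$. The lift is unique up to unique isomorphism, and morphisms lift uniquely \cite[Thm.~44]{Zink}, \cite[\S2.4]{Lau13}. The modules $\DD_{B/A}=w_0^*P_{B/A}$ form a crystal $\DD$.
\item Nilpotent displays over $R$ are equivalent to formal $p$-divisible groups over $R$ \cite{Zink,Lau08}. If $\uP$ corresponds to $X$, then $\DD$ is naturally the covariant Dieudonn\'e crystal of $X$. This identification respects the Hodge filtrations, and the operators $\FF:\phi^*\DD\to\DD$ and $\VV:\DD\to\phi^*\DD$ are induced by the morphisms of displays $F_0^\sharp$ and $V^\sharp$ over $R/pR$ \cite[Cor.~2.7]{Lau13}, \cite[Lem.~2.23]{Dan}.
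\end{enumerate}

By a basis over $B/A$ we mean a basis $\beta$ of $\uP_{B/A}$. By (a), it is determined by $U_\beta$ together with its image $\beta_A$ over $A/A$, and every lift of $U_{\beta_A}$ arises from a basis lifting $\beta_A$. A morphism of thickenings $\alpha:B/A\to B'/A'$ takes $\beta$ to a basis $\alpha_*\beta$ with matrix $W(\alpha)(U_\beta)$.

By \eqref{eq-Delta}, $\Delta$ is a morphism of frames over $W(A)$. So $\uP_{W(B)/A}=\Delta^*\uP_{B/A}$, and $\beta$ gives a basis $\beta^\Delta$ over $W(B)/A$ with matrix $\Delta(U_\beta)$. As in \cite[Prop.~53]{Zink}, we make the identification
\begin{equation}\label{eq-zeta}
\DD_{W(B)/A}=w_0^*\Delta^*P_{B/A}=P_{B/A},\qquad\text{under which}\quad\overline{\beta^\Delta}=\beta.
\end{equation}

\begin{lemma}\label{lem-transition}
Let $\beta$ be a basis over $B/A$, viewed as a trivialization of $\DD_{W(B)/A}$.
\begin{enumerate}[\upshape(i)]
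\item The transition maps of $\DD$ along $w_0$, $W(\alpha)$ and $\Delta$ take $\beta$ to $\bar\beta$, $\alpha_*\beta$ and $\beta^\Delta$, respectively.
\item Suppose $pA=0$, and use the transition map along $f$ to identify $(\phi^*\DD)_{W(B)/A}$ with $f^*P_{B/A}$. Then the values of $\FF$ and $\VV$ on $W(B)/A$ are $F_0^\sharp$ and $V^\sharp$.
\end{enumerate}
\end{lemma}
\begin{proof}
The transition map along a morphism $\theta$ with source $W(B)/A$ takes $\overline{\beta^\Delta}$ to $\overline{\theta_*(\beta^\Delta)}$. For $\theta=w_0$, $W(\alpha)$ and $\Delta$, the basis $\theta_*(\beta^\Delta)$ equals $\beta$, $(\alpha_*\beta)^\Delta$ and $(\beta^\Delta)^\Delta$. Indeed, the two sides agree over the trivial thickening, and their matrices agree by \eqref{eq-Delta} and the functoriality of $\Delta$. This proves (i).

For (ii), which for $B=A$ is \cite[Prop.~57]{Zink}, note that $f$ is an endomorphism of the frame of any thickening of $A$. The maps \eqref{eq-FV} are morphisms of windows between $f^*\uP_U$ and $\uP_U$: they preserve the filtrations and commute with $F_0$, and the compatibility with $F_1$ follows from the torsion free case as in \S\ref{sub-frames}. By (a) and (b), their reductions along $w_0$ are the values of $\FF$ and $\VV$. Apply this to the thickening $W(B)/A$ and the basis $\beta^\Delta$. Since $f\Delta=W(f)\Delta$, the resulting trivialization of $(\phi^*\DD)_{W(B)/A}$ is the image of $\beta$ under the transition map along $f$. The matrices of $\FF$ and $\VV$ are therefore $w_0(\Delta(U_\beta))\varpi=U_\beta\varpi$ and $\varpi'U_\beta^{-1}$.
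\end{proof}

\section{$G$-displays and strict Tate tensors}\label{sec-strict}
In \S\ref{sub-divided} we construct the divided Frobenius of a family of tensors, and in \S\ref{sub-proof1} we prove Theorem \ref{thm-1}. Throughout, $X$ is a formal $p$-divisible group over $R$ with display $\uP$ and crystal $\DD$. We use freely that global sections of crystals satisfy \'etale descent \cite[Lem.~2.18]{Dan}.

\subsection{The divided Frobenius}\label{sub-divided}
Put $\FF_i'=\FF^{\otimes m_i}\otimes(\VV^t)^{\otimes n_i}:\phi^*\DD(i)\to\DD(i)$. The Frobenius of the isocrystal $\DD(i)[1/p]$ is $p^{-n_i}\FF_i'$.

\begin{Def}\label{def-structure}
A \emph{prestructure} on $X$ is a family $\ut$ of sections $t_i\in H^0(\DD(i))$ such that:
\begin{enumerate}[(i)]
\item for each thickening $B/A$ over $R$ with $p$ nilpotent in $B$, the pair $(\DD_{B/A},\ut_{B/A})$ is fppf locally on $B$ isomorphic to $(\Lambda_B,\us)$;
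\item \'etale locally on $R$ there is an isomorphism $(\Lambda_R,\us)\cong(\DD_{R/R},\ut_{R/R})$ which takes $\Lambda^1_R$ to the Hodge filtration.
\end{enumerate}
It is an \emph{$(\us,\mu)$-structure} if each $\FF_i'(\phi^*t_i)-p^{n_i}t_i$ is killed by a power of $p$.
\end{Def}

This is \cite[Def.~5.2]{Dan}. The requirement made there that $t_i$ lie in $\mathrm{Fil}^0$ follows from (ii). Given a prestructure $\ut$, we call a basis $\beta$ over $B/A$ \emph{adapted} if $\beta(\us)=\ut_{W(B)/A}$ under \eqref{eq-zeta}. The other adapted bases over $B/A$ are then the $\beta g$ with $g\in G_\mu(B/A)$.

\begin{lemma}\label{lem-adapted}
Let $\ut$ be a prestructure on $X$.
\begin{enumerate}[\upshape(i)]
\item If $\beta$ is adapted, then so are $\alpha_*\beta$ and $\beta^\Delta$, and $\bar\beta(\us)=\ut_{B/A}$.
\item After $R$ is replaced by an \'etale cover, adapted bases exist over all thickenings over $R$.
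\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma \ref{lem-transition}(i), because $\ut$ is compatible with transition maps. For (ii), we may assume that an isomorphism as in Definition \ref{def-structure}(ii) exists over $R$. Let $Y$ be the affine $W(B)$-scheme of isomorphisms from $(\Lambda_{W(B)},\us)$ to $(\DD_{W(B)/A},\ut_{W(B)/A})$. The chosen isomorphism gives a point of $Y(A)$. For large $n$, the map $W(B)/p^n\to A$ is a thickening, so its kernel is nil, and $Y$ is a $G$-torsor over $W(B)/p^n$. Such a torsor is smooth. The point therefore lifts successively to each $W(B)/p^n$, and hence to $W(B)$. The lift is an adapted basis.
\end{proof}

\begin{prop}\label{prop-Phi}
Let $\ut$ be a prestructure on $X$. There is a unique family $\Phi(\ut)$ of sections $\Phi(\ut)_i\in H^0(\DD(i))$ such that
\begin{equation}\label{eq-Phi}
\Phi(\ut)_{B/A}=\bar\beta\,\bar U_\beta(\us)
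\end{equation}
for every adapted basis $\beta$ over every thickening. It has the following properties.
\begin{enumerate}[\upshape(i)]
\item We have $\FF_i'(\phi^*t_i)=p^{n_i}\Phi(\ut)_i$. In particular, $\ut$ is an $(\us,\mu)$-structure if and only if $\Phi(\ut)-\ut$ is killed by a power of $p$.
\item We have $\Phi(\ut)=\ut$ if and only if $U_\beta\in G(W(B))$ for every adapted basis over every thickening.
\end{enumerate}
\end{prop}
\begin{proof}
For $g\in G_\mu(B/A)$, equation \eqref{eq-change} and Lemma \ref{lem-sigma} give
\[
(\beta g)U_{\beta g}(\us)=\beta U_\beta\,\sigma(g)(\us)=\beta U_\beta(\us).
\]
So the right side of \eqref{eq-Phi} does not depend on $\beta$. It is compatible with morphisms of thickenings by Lemma \ref{lem-adapted}(i). Existence and uniqueness now follow from Lemma \ref{lem-adapted}(ii) and \'etale descent. For the remaining claims we may assume that adapted bases always exist.

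Applying \eqref{eq-Phi} to the adapted basis $\beta^\Delta$ and using $w_0\Delta=\mathrm{id}$, we obtain
\begin{equation}\label{eq-PhiW}
\Phi(\ut)_{W(B)/A}=\beta U_\beta(\us).
\end{equation}
If $\Phi(\ut)=\ut$, this says that $U_\beta$ fixes $\us$, that is, $U_\beta\in G(W(B))$. The converse is clear from \eqref{eq-Phi}. This proves (ii).

The value of a crystal on $B/A$ is its value on $B/(A/pA)$, and it is a base change of the value on $W(B)/A$. So it suffices to check (i) on $W(B)/A$ when $pA=0$. By Lemma \ref{lem-transition}(ii) and \eqref{eq-FV}, the left side of (i) is there the image under $\beta U_\beta$ of $(\varpi^{\otimes m_i}\otimes(\varpi'^{\,t})^{\otimes n_i})(s_i)$. This element of $\Lambda(i)_{W_0}$ equals $p^{n_i}s_i$, because $\varpi\in G(W_0[1/p])$. Now use \eqref{eq-PhiW}.
\end{proof}

\begin{Def}
A \emph{strict $(\us,\mu)$-structure} on $X$ is a prestructure $\ut$ with $\Phi(\ut)=\ut$.
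\end{Def}

By Proposition \ref{prop-Phi}(i), it is indeed an $(\us,\mu)$-structure. The formation of $\Phi(\ut)$ commutes with isomorphisms and with base change.

\subsection{Proof of Theorem \ref{thm-1}}\label{sub-proof1}
In view of \S\ref{sub-crystal}(b), we must give a bijection, natural in isomorphisms of $\uP$, from the set of subsheaves $Q$ as in Definition \ref{def-display} to the set of strict structures on $X$. Both sets satisfy \'etale descent and our constructions commute with base change, so we may work \'etale locally on $R$.

Let $Q$ be given, with a section $\beta_0\in Q(R)$. Call a basis $\beta$ over $B/A$ a \emph{$Q$-basis} if
\[
U_\beta\in G(W(B))\qquad\text{and}\qquad\beta_A\in\beta_{0,A}\,G_\mu(A/A).
\]
This does not depend on $\beta_0$. There are $Q$-bases over every thickening, since the matrix of $\beta_{0,A}$ lifts to $G(W(B))$ by \eqref{eq-onto}. We claim that they form one orbit under $G_\mu(B/A)$. The group acts on them by \eqref{eq-change} and Lemma \ref{lem-sigma}. Given two $Q$-bases, we use \eqref{eq-onto} to move one of them within its orbit so that they agree over $W(A)$. They then differ by an element of $G_\mu(B/A)$ by Lemma \ref{lem-rigid}. This proves the claim.

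If $\beta$ is a $Q$-basis, then so are $\alpha_*\beta$ and $\beta^\Delta$. Hence the rule
\[
\ut(Q)_{B/A}=\bar\beta(\us)\qquad\text{for any $Q$-basis $\beta$ over $B/A$}
\]
defines a prestructure $\ut(Q)$ on $X$. We set $\BT(\uP,Q)=(X,\ut(Q))$. For reductive $G$ this is the functor of Daniels, because by \cite[Rmk.~4.4]{Dan} his $G$-crystal is trivialized by precisely these lifts of $U_{\beta_0}$.

By \eqref{eq-zeta} we have $\ut(Q)_{W(B)/A}=\overline{\beta^\Delta}(\us)=\beta(\us)$. So $Q$-bases are adapted to $\ut(Q)$. Each of the two kinds of bases forms one $G_\mu(B/A)$-orbit, so the two kinds coincide. It follows from Proposition \ref{prop-Phi}(ii) that $\ut(Q)$ is strict. It also follows that $Q$ is the sheaf of adapted bases over the trivial thickenings $R'/R'$. Thus $Q\mapsto\ut(Q)$ is injective.

Conversely, let $\ut$ be strict. By Lemma \ref{lem-adapted} and Proposition \ref{prop-Phi}(ii), the adapted bases over the thickenings $R'/R'$ form a subsheaf $Q$ as in Definition \ref{def-display}. Let $\beta$ be an adapted basis over any $B/A$. Then $\beta_A$ is adapted and $U_\beta\in G(W(B))$, so $\beta$ is a $Q$-basis. Therefore $\ut(Q)_{B/A}=\bar\beta(\us)=\ut_{B/A}$, and $\ut=\ut(Q)$. \qed

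\section{Torsion and the essential image}\label{sec-torsion}
In \S\ref{sub-nonstrict} we produce structures which are not strict from torsion in the PD envelope. We then prove Theorem \ref{thm-2} and Corollary \ref{cor-3} in \S\ref{sub-proof2}, and Corollary \ref{cor-4} in \S\ref{sub-rz}.

Let $E$ be the PD envelope of a surjection $W_0[x_\lambda]_{\lambda}\to R$, relative to the divided powers on $p$, and let $D$ be its $p$-adic completion. The thickening $D/R$ maps to every thickening over $R$. So for a finite locally free crystal $\mathbb E$ we have
\begin{equation}\label{eq-inject}
H^0(\mathbb E)\subset\mathbb E_{D/R}.
\end{equation}

\subsection{Structures which are not strict}\label{sub-nonstrict}
We write $\mathbf 1$ for the unit crystal.

\begin{lemma}\label{lem-horizontal}
The ring $R$ is PD torsion free if and only if $H^0(\mathbf 1)$ has no $p$-torsion.
\end{lemma}
\begin{proof}
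One direction is \eqref{eq-inject}. Suppose that $D$ has $p$-torsion. Then some $y\in E$ with $py=0$ has nonzero image in $D$. For otherwise $E[p]\subset p^nE$ for all $n$, so $pz\in p^{n+1}E$ would imply $z\in p^nE$, and $D$ would be torsion free.

The partial derivatives extend to commuting derivations $\partial_\lambda$ of $E$ with $\partial_\lambda\gamma_n(h)=\gamma_{n-1}(h)\partial_\lambda h$. The element $y$ is a finite sum of terms $a\prod_j\gamma_{n_j}(h_j)$ with polynomials $a$ and $h_j$. Such a term is killed by $\partial^K$ once $|K|>\deg a+\sum n_j\deg h_j$. So we can choose a multi-index $K$ with $|K|$ maximal such that $\epsilon=\partial^Ky$ has nonzero image in $D$. Then $p\epsilon=0$, and $\partial^L\epsilon$ vanishes in $D$ for all $L\ne0$. For two morphisms $\alpha,\alpha':D/R\to B/A$ over $R$, Taylor's formula gives
\[
\alpha'(\epsilon)=\sum_L\alpha(\partial^L\epsilon)\prod_\lambda\gamma_{L_\lambda}\big(\alpha'(x_\lambda)-\alpha(x_\lambda)\big)=\alpha(\epsilon).
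\]
Hence $\epsilon$ defines a nonzero element of $H^0(\mathbf 1)$ which is killed by $p$.
\end{proof}

\begin{prop}\label{prop-nonstrict}
Suppose $G\ne\GL(\Lambda)$. Let $k\supset k_0$ be a perfect field, let $R$ be a $W(k)$-algebra, and let $U_0\in G(W(k))$ define a nilpotent display. Let $(X,\ut)$ be the image under $\BT$ of the $(G,\mu)$-display over $R$ with matrix $U_0$. For each nonzero $\epsilon\in H^0(\mathbf 1)$ with $p\epsilon=0$, there is an $(\us,\mu)$-structure $\ut'$ on $X$ which is not strict and is congruent to $\ut$ modulo $\epsilon$.
\end{prop}
\begin{proof}
There is an endomorphism $Y$ of $\Lambda_{W_0}$ which preserves $\Lambda^1$ and whose reduction modulo $p$ is not in $\mathrm{Lie}\,G_{k_0}$. Otherwise the smooth group $P_\mu$ would have the same Lie algebra as the stabilizer of $\Lambda^1$ in $\GL(\Lambda)$. In characteristic zero $G$ would then contain that parabolic subgroup. The orbit map of $\us$ would factor through a Grassmannian and hence be constant, forcing $G=\GL(\Lambda)$.

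Let $B/A$ be a thickening over $R$, and write $\epsilon_B$ for the value of $\epsilon$ on it. The $\delta$-ring $W(B)$ satisfies the identity $\delta(p\xi)=f(\xi)-p^{p-1}\xi^p$. As in \cite[Lem.~2.28]{BS}, we deduce that
\begin{equation}\label{eq-killed}
f(\epsilon_{W(B)})=0.
\end{equation}
Applying $w_0$ gives $\epsilon_B^p\in pB$, so $\epsilon_B^{p+1}=0$. Thus $g_B=1+\epsilon_BY$ is an automorphism of $\Lambda_B$ which preserves $\Lambda^1_B$.

Since $k$ is perfect, every thickening over $R$ is canonically a $W(k)$-algebra. Let $\beta$ be the basis over $B/A$ which lifts the tautological one and has matrix $U_0$. These bases are compatible with the operations $\alpha_*$ and $(-)^\Delta$, and $\ut_{B/A}=\bar\beta(\us)$. Define
\[
\ut'_{B/A}=\bar\beta g_B(\us).
\]
This is a prestructure congruent to $\ut$ modulo $\epsilon$. As $p(\ut'-\ut)=0$, it is an $(\us,\mu)$-structure. The basis $\beta g_{W(B)}$ is adapted to $\ut'$. Because $Y$ has no component of weight $-1$, equation \eqref{eq-killed} gives $\sigma(g_{W(B)})=1$. So by \eqref{eq-change} and \eqref{eq-Phi},
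\[
\Phi(\ut')_{B/A}=\bar\beta g_B\cdot g_B^{-1}U_0(\us)=\ut_{B/A}.
\]

It remains to see that $\ut'\ne\ut$. Choose $B$ with $\epsilon_B\ne0$. As $\epsilon_B$ is nilpotent, its class in the $k_0$-vector space $\mathfrak a=\epsilon_BB/\epsilon_B^2B$ is nonzero. If $g_B$ were in $G(B)$, then $Y\otimes\epsilon_B$ would lie in $\mathrm{Lie}(G_{k_0})\otimes_{k_0}\mathfrak a$. This contradicts the choice of $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-2}}\label{sub-proof2}
Suppose that $R$ is PD torsion free, and let $\ut$ be an $(\us,\mu)$-structure. The difference $\Phi(\ut)-\ut$ is torsion by Proposition \ref{prop-Phi}(i), so it vanishes by \eqref{eq-inject}. Thus $\BT$ is an equivalence by Theorem \ref{thm-1}.

Suppose that $\uG$ is nondegenerate and $R$ is not PD torsion free. Lemma \ref{lem-horizontal} and Proposition \ref{prop-nonstrict}, with $k=k_0$, give a structure over $R$ which is not strict. By Theorem \ref{thm-1} it is not in the essential image. \qed

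\medskip
If $G=\GL(\Lambda)$, every structure is strict by Proposition \ref{prop-Phi}(ii). The other degenerate reductive data are covered by the following lemma.

\begin{lemma}\label{lem-degenerate}
Let $G$ be reductive. If the source or the target of $\BT$ is nonempty for some $R\ne0$, then some element of $G(W_0)$ defines a nilpotent display.
\end{lemma}
\begin{proof}
After base change $R$ is an algebraically closed field, and then the source is nonempty by Theorem \ref{thm-2}. Let $e$ be the reduction of $\varpi'$ modulo $p$. Let $Z\subset G_{k_0}$ be the locus of those $U$ for which $\mathsf V=eU^{-1}$ satisfies $\phi^{h-1}(\mathsf V)\cdots\phi(\mathsf V)\mathsf V=0$, where $h$ is the rank of $\Lambda$. This is the nilpotence condition, so $Z$ is closed and nonempty.

Let $H\subset G_{k_0}\times G_{k_0}$ be the zip group. It consists of the pairs $(a,b)$ in $P_\mu\times P_{f(\mu)^{-1}}$ such that the Levi component of $b$ is the Frobenius of the Levi component of $a$. It is smooth and connected, and it acts by $U\mapsto aUb^{-1}$. We have $eb=\phi(a)e$, so the action replaces $\mathsf V$ by $\phi(a)\mathsf Va^{-1}$ and preserves $Z$. By \cite[Thms.~1.3--1.5]{PWZ}, the group $H$ has exactly one closed geometric orbit on $G$. This orbit is defined over $k_0$ and lies in $Z$. It has a $k_0$-point by Lang's theorem, and any lift of that point to $G(W_0)$ has the required property.
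\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-3}]
An $\FF_p$-algebra $R_0$ is quasisyntomic if $L_{R_0/\FF_p}$ has Tor-amplitude in $[-1,0]$. Noetherian local complete intersections have this property \cite[Thm.~4.13]{BMS}. As Lau observes in the introduction to \cite{LauDD}, quasisyntomic $\FF_p$-algebras are PD torsion free. Indeed, choose a polynomial algebra $P$ mapping onto $R_0$. Then $S=R_0\otimes_PP^{\mathrm{perf}}$ is quasiregular semiperfect, so $A_{\mathrm{cris}}(S)$ is torsion free \cite[Thm.~8.14]{BMS}. Modulo each $p^n$, this ring is a faithfully flat base change of $D$. Thus (i) follows from Theorem \ref{thm-2}. Part (ii) follows from (i), Theorem \ref{thm-2} and Proposition \ref{prop-lci}.
\end{proof}

\subsection{Rapoport-Zink spaces}\label{sub-rz}
Let $G$ be reductive and let $k=\overline{\FF}_p$. Fix $U_0\in G(W(k))$ which defines a nilpotent $(G,\mu)$-display, and let $(X_0,\ut_0)$ be the associated formal $p$-divisible group with its tensors.

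The set $\RZ^{\mathrm{disp}}(R)$ consists of the isomorphism classes of $(G,\mu)$-displays over $R$ with a $G$-quasi-isogeny over $R/pR$ to the fixed one. A $G$-quasi-isogeny is a quasi-isogeny of the underlying displays whose matrix, in local sections of $Q$, lies in $G(W(-)[1/p])$. On Noetherian rings this functor is represented by a formal scheme $\mathcal M$, which is formally smooth and formally locally of finite type over $W(k)$ \cite[Thm.~5.1.3]{BP}.

The set $\RZ^{p\text{-div}}(R)$ consists of the isomorphism classes of triples $(X,\ut,\iota)$ as in \cite[Def.~5.20]{Dan}. Here $\ut$ is an $(\us,\mu)$-structure on $X$, and $\iota$ is a quasi-isogeny from $X$ to $X_0$ over $R/pR$. One requires that $\iota$ \emph{respect the tensors}: over $R/J$, for some nilpotent ideal $J$ containing $p$, the induced map of isocrystals takes $\ut$ to $\ut_0$.

\begin{proof}[Proof of Corollary \ref{cor-4}]
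Being formal or nilpotent is invariant under quasi-isogeny. By Theorem \ref{thm-1}, strict pairs $(X,\ut)$ correspond to nilpotent $(G,\mu)$-displays. By \cite[Prop.~66]{Zink}, quasi-isogenies $\iota$ correspond to quasi-isogenies $\rho$ of the underlying displays. We must show that $\iota$ respects the tensors if and only if $\rho$ is a $G$-quasi-isogeny.

Suppose that $\iota$ respects the tensors over $R/J$. Work \'etale locally and evaluate on the thickening $W(R/J)\to R/J$. By \eqref{eq-zeta}, the matrix of $\rho$ in an adapted basis fixes $\us$ over $W(R/J)[1/p]$. This ring equals $W(R/pR)[1/p]$, since $W(J/pR)$ is killed by a power of $f$, hence of $p$. So $\rho$ is a $G$-quasi-isogeny.

Conversely, a $G$-quasi-isogeny gives a point of $\mathcal M(R)$. Zariski locally, its restriction to $R_{\mathrm{red}}$ factors through $\mathrm{Spec}\,A/I$, where $\mathrm{Spf}\,A$ is an affine open of $\mathcal M\otimes k$ and $I$ is an ideal of definition. By \cite[Lem.~5.22]{Dan}, the universal quasi-isogeny over such an $A/I$ takes $\ut$ to $\ut_0$. So $\iota$ respects the tensors, with $J$ the nilradical of $R$.

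Now let $G\ne\GL(\Lambda)$ and $R=k[x,y]/(x,y)^2$. This ring is not PD torsion free, by Lemma \ref{lem-artin}. Lemma \ref{lem-horizontal} and Proposition \ref{prop-nonstrict} give points $(X_{0,R},\ut_0,\mathrm{id})$ and $(X_{0,R},\ut',\mathrm{id})$ of $\RZ^{p\text{-div}}(R)$. They are distinct, since only the first is strict. They agree over $R/(x)$ and over $R/(y)$, because $\epsilon$ vanishes over these PD torsion free rings. But $R$ is local and embeds in $R/(x)\times R/(y)$, so two $R$-points of a formal scheme with this property would coincide.
\end{proof}

\appendix
\section{Torsion in PD envelopes}\label{app}

We prove the following statement, for which we have found no reference.

\begin{prop}\label{prop-lci}
An excellent $\FF_p$-algebra which is PD torsion free is a local complete intersection.
\end{prop}

\subsection{Presentations and a test homomorphism}\label{sub-test}
Let $R$ be an $\FF_p$-algebra. A \emph{presentation} of $R$ is a surjection $\tilde P\to R$ from a $p$-adically complete ring without $p$-torsion such that $\tilde P/p$ has a $p$-basis. By \cite[Prop.~4.2]{LauDD}, PD torsion freeness can be tested on the completed PD envelope $D$ of any presentation.

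The property passes from $R$ to filtered colimits of syntomic $R$-algebras. Indeed, it says that each $D/p^n$ is flat over $\zz/p^n$. A syntomic map induces flat maps on the rings $D/p^n$ for suitable presentations \cite[Lem.~4.7]{LauDD}, and for the presentation by $\zz_p[R]^\wedge$ these rings commute with filtered colimits.

Fix a presentation with kernel $\mathfrak I$, and an $R$-algebra $V$. Put $N=(\mathfrak I/p\tilde P)\otimes_{\tilde P}V$, where $\tilde P$ acts on $V$ through $\tilde P\to V\xrightarrow{\phi}V$. For $x\in\mathfrak I$ write $e_x=x\otimes1$, so that $e_{ax}=a^pe_x$ and $e_p=0$. Let $\Gamma_V(N)$ be the divided power algebra of $N$.

\begin{lemma}\label{lem-test}
The map $\tilde P\to V$ extends to a ring homomorphism $\psi:D\to\Gamma_V(N)$ such that $\psi(\gamma_n(\gamma_p(x)))=e_x^{[n]}$ for all $x\in\mathfrak I$ and $n\ge0$.
\end{lemma}
\begin{proof}
By the construction in \cite[Thm.~3.19]{BO78}, the uncompleted envelope is the $\tilde P$-algebra generated by symbols $\gamma_n(x)$ for $x\in\mathfrak I$. The relations are $\gamma_0(x)=1$, $\gamma_1(x)=x$, $\gamma_n(p)=p^n/n!$, and the usual formulas for $\gamma_n(ax)$, $\gamma_n(x+y)$ and $\gamma_m(x)\gamma_n(x)$. Send $\gamma_n(x)$ to $e_x^{[n/p]}$ if $p\mid n$, and to $0$ otherwise. This respects the relations, because modulo $p$ we have $\binom{pa}{pb}\equiv\binom ab$, and $\binom{pa}{m}\equiv0$ for $p\nmid m$. The target is killed by $p$, so the map extends to $D$. Finally, $\gamma_n(\gamma_p(x))=\prod_{j=1}^n\binom{jp-1}{p-1}\cdot\gamma_{pn}(x)$, and each of these binomial coefficients is $1$ modulo $p$.
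\end{proof}

\subsection{Complete intersections}
We first treat Artinian rings. We then show that the number of equations does not increase under specialization.

\begin{lemma}\label{lem-artin}
A PD torsion free Artinian local $\FF_p$-algebra $R$ is a complete intersection.
\end{lemma}
\begin{proof}
Write $R=k[u_1,\dots,u_d]/I$, with $k$ a field and $I$ primary to $(u)$. Let $C$ be a Cohen ring of $k$, and use the presentation by $C[u]^\wedge$. Let $x_1,\dots,x_m\in C[u]$ lift a basis of $I/(u)I$, and suppose $m>d$. The polynomials $z_j=x_j^p/p!$ are algebraically dependent over $C[1/p]$. After scaling, a relation takes the form $\sum_Kc_K\prod_jz_j^{K_j}/K_j!=0$, with $c_K\in C$ not all divisible by $p$. Since $D$ is torsion free, we get $\sum_Kc_K\prod_j\gamma_{K_j}(\gamma_p(x_j))=0$ in $D$. Apply Lemma \ref{lem-test} with $V=k$. The $e_{x_j}$ form a basis of $N$, so the monomials $\prod_je_{x_j}^{[K_j]}$ are linearly independent over $k$. This is a contradiction. Hence $m\le d$.
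\end{proof}

\begin{lemma}\label{lem-constant}
Let $P_0$ be a regular local $\FF_p$-algebra and let $R=P_0/I$ be PD torsion free. If $\mathfrak p$ is a minimal prime over $I$, then $I$ and $I_{\mathfrak p}$ have the same minimal number of generators.
\end{lemma}
\begin{proof}
Let $c$ be the minimal number of generators of $I_{\mathfrak p}$, and suppose that $I$ needs more. Then $\mathfrak p$ is not maximal. Put $P=P_0^{\mathrm{perf}}$ and $S=P/IP$. By Popescu's theorem \cite[Tag 07GC]{Stacks}, $P_0$ is a filtered colimit of smooth $\FF_p$-algebras. The Frobenius of such an algebra is syntomic, so $P$ is a filtered colimit of syntomic $P_0$-algebras. Hence $S$ is PD torsion free. Let $D$ be the completed PD envelope of the presentation $W(P)\to S$, and let $\mathfrak I$ be the kernel of this presentation.

\emph{Step 1: a relation among $c+1$ equations.} Let $V$ be the perfection of a discrete valuation ring which contains and dominates $P_0/\mathfrak p$, and let $v$ be its valuation. It is an $S$-algebra. The module $N$ of \S\ref{sub-test} is $I\otimes_{P_0,\phi}V$. It is finitely presented of rank $c$ and needs more than $c$ generators. Choose $x_1,\dots,x_c\in I$ such that the $e_j=e_{x_j}$ form a basis of $N$ modulo torsion. Then $N=\bigoplus_jVe_j\oplus N_{\mathrm{tors}}$ has a quotient
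\[
N'=Ve_1\oplus\dots\oplus Ve_c\oplus V/tV,\qquad0<v(t)<\infty.
\]
Choose $x_0\in I$ such that the last component $\nu$ of $e_0=e_{x_0}$ generates $V/tV$. By Nakayama's lemma, $x_1,\dots,x_c$ generate $I_{\mathfrak p}$. So there is a relation $\sum_{j=0}^ca_jx_j=0$ in $P_0$ with $a_0\notin\mathfrak p$, and thus $v(a_0)<\infty$.

\emph{Step 2: lifting the relation.} In $W(P)$ write $\sum_j[a_jx_j]=pg$. The left side vanishes in the torsion free ring $W(S_{\mathrm{red}})$, so the image of $g$ in $S$ is nilpotent. Put $z_j=\gamma_p([x_j])$ and $\alpha_j=[a_j]^p$. Applying $\gamma_p$ gives an equation
\begin{equation}\label{eq-relation}
\alpha_0z_0+\alpha_1z_1+\dots+\alpha_cz_c+b=0
\end{equation}
in $D$, where $b$ is the sum of $-g^p\gamma_p(p)$ and an element of $\mathfrak I^2$. Thus $b=\sum_lr_ly_l$ is a finite sum, with $y_l\in\mathfrak I$ and with $r_l\in W(P)$ nilpotent in $S$. Let $\mathfrak r\subset D$ be the ideal generated by the $r_l$. Then $\gamma_n(b)\in\mathfrak r^n$ and $\psi(\mathfrak r)=0$. Elements of $\mathfrak I$ have $p$-th power in $pD$, so $\mathfrak r^C\subset pD$ for some integer $C$.

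\emph{Step 3: division by a large power of $p$.} Let $q=p^m$ and $n=C(m+1)$, with $m$ so large that $n<q$. For $h\in\{q-1,q\}$ put
\[
T_h=\sum_{l=0}^n\alpha_0^{\,n-l}\gamma_l(b)\gamma_{h-l}(z_0).
\]
The rule $y\gamma_{l-1}(y)=l\gamma_l(y)$ gives
\[
(\alpha_0z_0+b)T_{q-1}=q\,\alpha_0T_q+(n+1)\gamma_{n+1}(b)\gamma_{q-1-n}(z_0),
\]
and the last term lies in $pqD$. Let $\Pi=\prod_{j=1}^c\gamma_{q-1}(z_j)$, and let $\Pi_j$ be the same product with its $j$-th factor replaced by $\gamma_q(z_j)$. Then $z_j\Pi=q\Pi_j$. Multiplying \eqref{eq-relation} by $T_{q-1}\Pi$, we find
\[
q\tau\in pqD,\qquad\text{where}\quad\tau=\alpha_0T_q\Pi+\sum_{j=1}^c\alpha_jT_{q-1}\Pi_j.
\]
As $D$ is torsion free, $\tau\in pD$, and so $\psi(\tau)=0$.

\emph{Step 4: the contradiction.} We have $\psi(T_h)=a_0^{pn}e_0^{[h]}$. Project $\psi(\tau)$ to $\Gamma_V(N')=\Gamma_V(V^c)\otimes_V\Gamma_V(V/tV)$, and take the part of degree $q$ in the second factor. Only the first summand of $\tau$ contributes, and we obtain
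\[
a_0^{p(n+1)}\,e_1^{[q-1]}\cdots e_c^{[q-1]}\otimes\nu^{[q]}=0.
\]
The $q$-th power map induces a linear map $\Gamma^q_V(V/tV)\to V/t^qV$ which takes $\nu^{[q]}$ to a unit. Therefore
\[
p\,(C(m+1)+1)\,v(a_0)\ \ge\ p^m\,v(t).
\]
This is false for large $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lci}]
By excellence and Popescu's theorem, each completed local ring is a filtered colimit of smooth algebras over the given ring, so it is PD torsion free. Write it as $P_0/I$ with $P_0$ a regular local $\FF_p$-algebra. Let $\mathfrak p\supset I$ be a prime of height $\mathrm{ht}\,I$. By Lemma \ref{lem-artin}, the ideal $I_{\mathfrak p}$ is generated by $\mathrm{ht}\,I$ elements. By Lemma \ref{lem-constant}, so is $I$. Hence $I$ is generated by a regular sequence.
\end{proof}

\end{document}
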